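\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\sm{\setminus}
\def\es{\emptyset}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\newenvironment{proof}%
{\noindent\setcounter{equation}{0}{\it Proof.}\ }{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{Coloring square-free graphs with no six-vertex induced path: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karthick and Maffray proved that every $(P_6,C_4)$-free graph $G$
satisfies $\chi(G)\le\lceil\frac{5\omega(G)}{4}\rceil$.  We give a short,
self-contained proof, in which one recoloring argument replaces most of
the structural analysis.  It yields the slightly stronger bound
$\lfloor\frac{5\omega(G)+2}{4}\rfloor$, which is attained for every value
of $\omega(G)$.
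\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple.  A \emph{$k$-coloring} of a
graph $G$ gives each vertex a color from $\{1,\ldots,k\}$ so that adjacent
vertices get different colors.  We write $\chi(G)$ for the least $k$ for
which this is possible, and $\omega(G)$ for the largest size of a clique.
The path and the cycle with $\ell$ vertices are $P_\ell$ and $C_\ell$, and
$C_4$ is also called a \emph{square}.  A graph is
\emph{$(H_1,\ldots,H_r)$-free} if none of $H_1,\ldots,H_r$ occurs in it as
an induced subgraph.

Gy\'arf\'as~\cite{Gyarfas} proved that, for each $\ell$, the chromatic
number of a $P_\ell$-free graph is bounded by a function of its clique
number.  For short paths, much more is known when squares are excluded
too.  Choudum, Karthick and Shalu~\cite{CKS} obtained the bound
$\lceil\frac54\omega\rceil$ for $(P_5,C_4)$-free graphs.  For
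$(P_6,C_4)$-free graphs, Gaspers and Huang~\cite{GH} obtained
$\frac32\omega$.  Karthick and Maffray~\cite{KM} lowered this to
$\lceil\frac54\omega\rceil$, and deduced Reed's conjecture for the class.
Their proof reduces the problem to ten families of graphs (seven kinds of
blowups, and the so-called bands, belts and boilers) and colors each
family in turn.  Recently Huang, Zhou and Chang~\cite{HZC} proved the same
bound for $(P_7,C_4,C_6)$-free graphs, again by a long structural
analysis.  We give a short proof of the theorem of Karthick and Maffray,
in the following form.

\begin{theorem}\label{thm:main}
Every $(P_6,C_4)$-free graph $G$ satisfies
\[
\chi(G)\le\left\lfloor\frac{5\omega(G)+2}{4}\right\rfloor
\le\left\lceil\frac{5\omega(G)}{4}\right\rceil .
\]
\end{theorem}

The two bounds coincide unless $\omega(G)\equiv1\pmod4$, and the usual
example shows that the first is tight for every clique number $q$.
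Replace the vertices of a $C_5$, in cyclic order, by cliques of sizes
$\lfloor\frac q2\rfloor,\lceil\frac q2\rceil,\lfloor\frac q2\rfloor,
\lceil\frac q2\rceil,\lfloor\frac q2\rfloor$.  The resulting graph is
$(P_6,C_4)$-free and has clique number $q$.  It has
$\lfloor\frac{5q}{2}\rfloor$ vertices, no three of which are pairwise
non-adjacent, so it needs at least $\lfloor\frac{5q+2}{4}\rfloor$ colors.

\medskip

The proof of Theorem~\ref{thm:main} rests on a coarse structural result,
Theorem~\ref{thm:struc}, for which we need some terminology.

We write $N(x)$ for the set of neighbors of a vertex $x$, and put
$N[x]=N(x)\cup\{x\}$, $d(x)=|N(x)|$ and $N_S(x)=N(x)\cap S$.  Vertices
$x,y$ with $N[x]=N[y]$ are \emph{clones}.  A vertex $x$ is
\emph{universal} if $N[x]=V(G)$, and \emph{simplicial} if $N(x)$ is a
clique.  Two disjoint sets of vertices are \emph{complete} to each other
if all edges between them are present, and \emph{anticomplete} if none is.
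The subgraph induced by $S$ is $G[S]$.  A \emph{clique cutset} is a
clique, possibly empty, whose deletion leaves a disconnected graph.  As
in~\cite{KM}, a stable set is \emph{very good} if it intersects all
inclusionwise maximal cliques.  For instance, a universal vertex forms
such a set.

\paragraph{Blowups}
A \emph{blowup} of a graph $H$ is obtained by replacing each vertex $s$ by
a possibly empty clique $Q_s$, where $Q_s$ and $Q_{s'}$ are complete to
each other if $ss'\in E(H)$ and anticomplete otherwise.  We use two
standard descriptions of the Petersen graph.  It consists of a $C_6$,
three further vertices joined to the three pairs of opposite vertices of
the $C_6$, and a tenth vertex joined to these three.  Equivalently, its
vertices are the $2$-element subsets of $\{1,\ldots,5\}$, two of them
being adjacent when they are disjoint.

\paragraph{Tame vertices}
Let $v$ be a vertex of $G$, let $D=V(G)\sm N[v]$, and let $(A,K,B)$ be a
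partition of $N(v)$ into three possibly empty sets.  A \emph{link} is an
ordered pair $(x,y)$ of adjacent vertices of $D$ such that $x$ has a
neighbor in $A$ and $y$ has a neighbor in $B$.  We call $v$ \emph{tame} if
the partition can be chosen so that:
\begin{itemize}\setlength\itemsep{0pt}
\item[(T1)] $A\cup K$ and $B\cup K$ are cliques, and $A$ is anticomplete
to $B$;
\item[(T2)] for every link $(x,y)$, $x$ is complete to $A$ and $y$ is
complete to $B$;
\item[(T3)] no two links are disjoint and anticomplete to each other.
\end{itemize}
A simplicial vertex is tame, with $A=B=\es$.

\begin{theorem}\label{thm:struc}
Every non-empty $(P_6,C_4)$-free graph has a clique cutset, a very good
stable set or a tame vertex, or is a blowup of the Petersen graph.
\end{theorem}

Theorem~\ref{thm:struc} is the combination of Theorems~\ref{thm:noc6}
and~\ref{thm:c6} below.  In Section~\ref{sec:color} we show that each of
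its outcomes allows an induction step.  The main new ingredient is the
step for tame vertices, Theorem~\ref{thm:tame}.  Its hypothesis concerns
only the surroundings of one vertex, which is why no description of the
whole graph is needed.  (Accordingly, we do not recover the finer
structure theorem of~\cite{KM} or its consequences for clique-width.)  The
only outside result we use is Dirac's theorem~\cite{Dirac} that a
non-empty graph with no induced cycle of length at least four has a
simplicial vertex.

Several ideas come from earlier work.  Sorting the vertices by their
neighbors on an extremally chosen cycle is the method of~\cite{GH,KM}; our
choice by degree sum is a variant of theirs.  Brandst\"adt and
Ho\`ang~\cite{BH} found that a non-dominating $C_6$ leads to the Petersen
graph, and we reprove what we need of this.  From~\cite{KM} we take the
deletion of a very good stable set, the deletion of five stable sets that
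lower $\omega$ by four, and the idea of reaching a contradiction by
placing four large disjoint sets in one clique.  Producing disjoint sets
of missing colors by Kempe changes is modeled on the edge-coloring of
multigraphs, where the expression $\frac{5\Delta+2}{4}$ also arises; see
Goldberg~\cite{Goldberg}, Andersen~\cite{Andersen} and
Kierstead~\cite{Kierstead}.

\section{Structure of $(P_6,C_4)$-free graphs}\label{sec:struc}

The absence of squares will mostly be used as follows.

\begin{lemma}\label{lem:sq}
In a $C_4$-free graph, the common neighbors of two non-adjacent vertices
form a clique.  In particular, if $A,B\subseteq N(v)$ are anticomplete to
each other, then no vertex outside $N[v]$ has neighbors in both $A$
and~$B$.
\end{lemma}
\begin{proof}
Two non-adjacent common neighbors would complete an induced $C_4$.
\end{proof}

\subsection*{When there is no $C_6$}

\begin{theorem}\label{thm:noc6}
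Every non-empty $(P_6,C_4,C_6)$-free graph $G$ has a tame vertex.
\end{theorem}
\begin{proof}
Every induced cycle of $G$ has length $3$ or $5$, so by Dirac's theorem we
may assume that there is an induced $C_5$.  Choose one,
$C=v_1$-$\cdots$-$v_5$-$v_1$, with $\sum_i d(v_i)$ \emph{minimum}.  With
indices modulo $5$ and $z$ ranging over the vertices outside $C$, let
\begin{align*}
W_i&=\{z\mid N_C(z)=\{v_i\}\},\\
W_{i,i+1}&=\{z\mid N_C(z)=\{v_i,v_{i+1}\}\},\\
T_i&=\{v_i\}\cup\{z\mid N_C(z)=\{v_{i-1},v_i,v_{i+1}\}\},\\
F&=\{z\mid z\text{ is complete to }C\}.
\end{align*}
By Lemma~\ref{lem:sq}, these sets contain every vertex with a neighbor on
$C$, and each $T_i\cup F$ is a clique.  Also $T_i$ is anticomplete to
$T_{i+2}$, since an edge between them would form an induced $C_4$ with
$v_{i+3}$ and $v_{i+4}$.  We have:
\begin{equation}\label{p1}
\longbox{For each $i$, one of $W_{i-1}\cup W_{i-1,i}$ and
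$W_{i,i+1}\cup W_{i+1}$ is empty.}
\end{equation}
Indeed, a vertex from each set, together with the path $C\sm v_i$, would
induce a $P_6$ or a $C_6$.  Next, we can label $C$ so that:
\begin{equation}\label{p2}
\longbox{$W_{45}\cup W_5\cup W_{51}=\es$.  Moreover, if $W_1=\es$ then
$W_2\cup W_{23}=\es$, and if $W_4=\es$ then $W_3\cup W_{23}=\es$.}
\end{equation}
Proof: Suppose that some $W_i$ is non-empty, say $W_4$.  By (\ref{p1})
with $i=4$, after reflecting $C$ about $v_4$ if necessary, we have
$W_{45}\cup W_5=\es$.  Then (\ref{p1}) with $i=5$ and $i=3$ gives
$W_{51}=\es$ and $W_2\cup W_{23}=\es$, as required.  Now suppose that all
$W_i$ are empty.  By (\ref{p1}), the edges $v_iv_{i+1}$ with
$W_{i,i+1}\ne\es$ are pairwise disjoint, so we may assume that they are
among $v_1v_2$ and $v_3v_4$.  This proves (\ref{p2}).

\medskip

Let $v=v_5$, $A=T_1$, $B=T_4$, $K=(T_5\sm\{v\})\cup F$ and
$D=V(G)\sm N[v]$.  By (\ref{p2}), the sets $A,K,B$ partition $N(v)$.  We
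show that they satisfy (T1)--(T3).  Note that (\ref{p2}) is preserved by
the reflection that exchanges $A$ and $B$, and that by Lemma~\ref{lem:sq}
no vertex of $D$ has neighbors in both $A$ and $B$.
\begin{equation}\label{p3}
\longbox{If $a\in A$ and $N[v_1]\not\subseteq N[a]$, then $a$ has a
neighbor in $D\sm N(v_1)$.}
\end{equation}
Proof: Replacing $v_1$ by $a$ gives another induced $C_5$, so
$d(a)\ge d(v_1)$.  Hence $a$ has a neighbor outside $N[v_1]$.  It lies in
$D$, because $N[v]\sm N[v_1]=B$.  This proves (\ref{p3}).

\medskip

If (T1) fails, then up to symmetry some $a\in A$ is non-adjacent to some
$u\in T_5\sm\{v\}$.  By (\ref{p3}), $a$ has a neighbor $z\in D\sm N(v_1)$.
Then $zu\notin E(G)$, for otherwise $\{z,a,v_1,u\}$ induces a $C_4$.  So
$\{z,a,v_1,u,v_4,v_3\}$ induces a $P_6$ or a $C_6$, a contradiction.

If (T2) fails, then up to symmetry there are a link $(x,y)$ and a vertex
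$a\in A$ non-adjacent to $x$.  Let $b\in N_B(y)$.  Every $z\in N_D(a)$ is
adjacent to $y$, for otherwise $\{z,a,v,b,y,x\}$ induces a $P_6$ or a
$C_6$.  If $x$ is adjacent to $v_1$, then (\ref{p3}) gives such a vertex
$z$ that is non-adjacent to $v_1$, and $(z,y)$ is a link.  So we may
assume that $x,y,a$ were chosen with $a=v_1$.  Then $N_D(v_1)$ is complete
to $y$, and is therefore a clique by Lemma~\ref{lem:sq}.  It contains
$\{v_2\}\cup W_1$, so $W_1=\es$.  Both $x$ and $v_2$ are adjacent to $y$
and to a common vertex of $A$, so $xv_2\in E(G)$ by Lemma~\ref{lem:sq}.
Since $x$ has no neighbor in $\{v_4,v_5,v_1\}$, we get
$x\in W_2\cup W_{23}$, contrary to (\ref{p2}).

Finally, by (T2), two links violating (T3) would induce a $C_6$ together
with a vertex of $A$ and a vertex of $B$.
\end{proof}

\subsection*{When there is a $C_6$}

\begin{theorem}\label{thm:c6}
Let $G$ be a $(P_6,C_4)$-free graph with an induced $C_6$ and no clique
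cutset.  Then $G$ has a tame vertex or a very good stable set, or is a
blowup of the Petersen graph.
\end{theorem}
\begin{proof}
We begin with an observation about every induced $C_6$ of $G$.
\begin{equation}\label{h1}
\longbox{A vertex outside the cycle is adjacent to none of its vertices,
to two opposite ones, to three or four consecutive ones, or to all six.}
\end{equation}
Indeed, the only other possibilities allowed by Lemma~\ref{lem:sq} are one
vertex and two consecutive vertices, and both give an induced $P_6$.

Choose an induced cycle $C=v_0$-$\cdots$-$v_5$-$v_0$ with $\sum_i d(v_i)$
\emph{maximum}.  With indices modulo $6$ and $z$ ranging over the vertices
outside $C$, let
\begin{align*}
O_i=O_{i+3}&=\{z\mid N_C(z)=\{v_i,v_{i+3}\}\},\\
T_i&=\{v_i\}\cup\{z\mid N_C(z)=\{v_{i-1},v_i,v_{i+1}\}\},\\
M_i&=\{z\mid N_C(z)=\{v_i,v_{i+1},v_{i+2},v_{i+3}\}\}.
\end{align*}
Put $O=\bigcup_i O_i$ and $M=\bigcup_i M_i$.  By (\ref{h1}), the remaining
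vertices form a set $F$ complete to $C$ and a set $L$ anticomplete to $C$.
By Lemma~\ref{lem:sq}, the sets $T_i\cup F$ and
$M_i\cup M_{i+3}\cup O_i\cup F$ are cliques.
\begin{equation}\label{h2}
\longbox{If $u\in T_i$, then $N[u]\subseteq N[v_i]$ and
$N[v_i]\sm N[u]\subseteq M_i\cup M_{i+3}$.}
\end{equation}
Proof: Let $i=0$.  Replacing $v_0$ by $u$ gives an induced $C_6$.  By
(\ref{h1}) applied to both cycles, if a vertex lies in exactly one of
$N[u]$ and $N[v_0]$, then its set of neighbors on $C\sm v_0$ is
$\{v_1,v_2,v_3\}$ or $\{v_3,v_4,v_5\}$.  This gives the second inclusion.
Suppose that there is $z\in N[u]\sm N[v_0]$, say adjacent to
$v_1,v_2,v_3$.  The choice of $C$ gives $d(u)\le d(v_0)$, so there is also
$z'\in N[v_0]\sm N[u]$.  We have $zz'\notin E(G)$, for otherwise
$\{z,u,v_0,z'\}$ induces a $C_4$.  Hence $z'\notin M_0$ by
Lemma~\ref{lem:sq}.  So $z'\in M_3$, and $v_2$-$z$-$u$-$v_0$-$z'$-$v_4$ is
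an induced $P_6$.  This proves (\ref{h2}).
\begin{equation}\label{h3}
\longbox{$M_i$ is anticomplete to $M_{i\pm2}$, and $O_0,O_1,O_2$ are
pairwise anticomplete.  If $M_i\ne\es$, then $O=O_i$.}
\end{equation}
Proof: Any $p\in M_0\cup O_0$ and $q\in M_4\cup O_1$ are non-adjacent, for
otherwise $\{p,v_3,v_4,q\}$ induces a $C_4$.  If moreover $p\in M_0$ and
$q\in O_1$, then $q$-$v_4$-$v_5$-$v_0$-$p$-$v_2$ is an induced $P_6$.  By
symmetry, this proves (\ref{h3}).
\begin{equation}\label{h4}
\longbox{Every vertex of $L$ has neighbors in at least two of
$O_0,O_1,O_2$.}
\end{equation}
Proof: Let $Z$ be a component of $G[L]$, and let $S$ be the set of
vertices outside $Z$ with a neighbor in $Z$.  By (\ref{h2}),
$S\subseteq M\cup O\cup F$.  Every $p\in S\sm F$ is complete to $Z$.
Otherwise, say with $p\in M_0\cup O_0$, some edge $z'z$ of $Z$ gives an
induced path $z'$-$z$-$p$-$v_3$-$v_4$-$v_5$.  Since $S$ separates $Z$ from
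$C$, it contains two non-adjacent vertices.  Neither is in $F$, so both
are complete to $Z$, and by Lemma~\ref{lem:sq} they have no common
neighbor on $C$.  Hence they lie in two different sets $O_i$.  This proves
(\ref{h4}).

\medskip

\noindent{\it Case 1: for some $i$, both $M_i$ and $M_{i+3}\cup O_i$ are
non-empty.}
Say $i=0$, and pick $p\in M_0$ and $q\in M_3\cup O_0$.  By (\ref{h3}),
$O=O_0$.  Suppose that there is $r\in M_1$.  Then (\ref{h3}) gives
$q\in M_3$ and $qr\notin E(G)$, while $pq,pr\in E(G)$ by
Lemma~\ref{lem:sq}; so $\{p,q,v_4,r\}$ induces a $C_4$.  Thus $M_1=\es$,
and by symmetry $M=M_0\cup M_3$.  In particular $M\cup O$ is a clique.

Let $u\in T_0$.  If $u$ has a neighbor $q'\in M_3\cup O_0$, then $u$ is
complete to $M_0$, by Lemma~\ref{lem:sq} applied to $q'$ and $v_1$.
Likewise, if $u$ has a neighbor in $M_0$, then it is complete to $M_3$.
Also $u$ is complete to $O_0$ by (\ref{h2}).  So each vertex of $T_0$, and
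similarly of $T_3$, is complete or anticomplete to $M\cup O$.  If
$u\in T_0$ and $u'\in T_3$ are both anticomplete to it, then $p$ violates
(\ref{h1}) for the cycle $u$-$v_1$-$v_2$-$u'$-$v_4$-$v_5$-$u$, which is
induced by (\ref{h2}).  Using the reflection $v_j\mapsto v_{3-j}$, we may
therefore assume that $T_0$ is complete to $M\cup O$.

Now (\ref{h2}) shows that the vertices of $T_0$ are pairwise clones, and
so are those of $T_2$.  Hence $v=v_1$ satisfies (T1) and (T2) with
$A=T_0$, $B=T_2$ and $K=(T_1\sm\{v_1\})\cup M_0\cup F$; here $K$ is a
clique because it is complete to $v_0$ and $v_2$.  The second vertex of
every link lies in the clique $N(v_2)\sm N[v_1]=T_3$, which gives (T3).
So $v_1$ is tame.

\medskip

\noindent{\it Case 2: Case 1 does not hold, and $O\ne\es$.}
By (\ref{h3}) we have $M=\es$, so by (\ref{h2}) each $T_i$ consists of
clones of $v_i$.  If $z\in L$ has a neighbor $q\in O_0$, then it is
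adjacent to every $q'\in O_1$, for otherwise
$z$-$q$-$v_0$-$v_1$-$q'$-$v_4$ is an induced $P_6$.  By symmetry and
(\ref{h4}), $L$ is complete to $O$.  If $L\ne\es$, then $O$ contains two
non-adjacent vertices, so $L\cup F$ is a clique by Lemma~\ref{lem:sq}.
Thus any vertex of $F$ is universal and forms a very good stable set.  If
$F=\es$, then the cliques $T_0,\ldots,T_5,O_0,O_1,O_2,L$ exhibit $G$ as a
blowup of the Petersen graph.

\medskip

\noindent{\it Case 3: Case 1 does not hold, and $O=\es$.}
By (\ref{h4}), $L=\es$.  We show that $\{v_0,v_2,v_4\}$ is very good.
Suppose that a maximal clique $Q$ avoids it.  For each $i\in\{0,2,4\}$,
$Q$ contains a non-neighbor $q_i$ of $v_i$, and so $Q\cap T_i=\es$ by
(\ref{h2}).  It follows that
\[
q_0\in T_3\cup M_1\cup M_2,\qquad q_2\in T_5\cup M_3\cup M_4,\qquad
q_4\in T_1\cup M_5\cup M_0 .
\]
If $q_4\in T_1$, then $q_0,q_2\in N(v_1)$ by (\ref{h2}), so $q_0\in M_1$
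and $q_2\in M_4$, and we are in Case~1.  By symmetry, then, $q_0,q_2,q_4$
lie in three different sets $M_j$.  Two of the three indices differ by
$\pm2$ or by $3$ modulo $6$.  The former contradicts (\ref{h3}), and the
latter is Case~1.
\end{proof}

\section{Bounding the chromatic number}\label{sec:color}

We treat blowups of the Petersen graph and tame vertices, and then deduce
Theorem~\ref{thm:main}.

\subsection{Coloring blowups of the Petersen graph}

\begin{lemma}\label{lem:pet}
Let $G$ be a connected, non-complete blowup of the Petersen graph, and let
$q=\omega(G)$.  If $q\le3$, then $\chi(G)\le q+1$.  If $q\ge4$, then there
is a set $S\subseteq V(G)$ with $\chi(G[S])\le5$ and
$\omega(G\sm S)\le q-4$.
\end{lemma}
\begin{proof}
The hypothesis implies that $q\ge2$ and that $|Q_s|\le q-1$ for all $s$.
If $q=2$, then $G$ is an induced subgraph of the Petersen graph, and so is
$3$-colorable.  If $q=3$, take one vertex from each $Q_s$ of size $2$.
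These vertices form a stable set, whose deletion leaves an induced
subgraph of the Petersen graph.

Now let $q\ge4$, and view each $s$ as a $2$-element subset of
$\{1,\ldots,5\}$.
\begin{itemize}\setlength\itemsep{0pt}
\item If $|Q_s|=1$, color its vertex with $\min s$.
\item If $2\le|Q_s|\le q-2$, color two of its vertices with the elements
of $s$.
\item If $|Q_s|=q-1$, color three of its vertices with the elements of $s$
and the largest element of $\{1,\ldots,5\}\sm s$.
\end{itemize}
Only the extra color in the last item could cause a conflict.  But in that
item, for each neighbor $s'$ of $s$, the set $Q_{s'}$ has at most one
vertex, and its color $\min s'$ is not the largest element outside $s$.
So we have a $5$-coloring of the set $S$ of colored vertices.  Each $Q_s$
keeps at most $q-4$ uncolored vertices, and if it keeps any, then it has
at least two colored ones.  Since a clique of $G$ meets at most two of the
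sets $Q_s$, we get $\omega(G\sm S)\le q-4$.
\end{proof}

\subsection{Coloring graphs with a tame vertex}

In a colored graph, an \emph{$\{i,j\}$-chain} is a component of the
subgraph induced by the vertices of colors $i$ and $j$.  To \emph{switch}
a chain is to exchange the two colors on it; the result is again a
coloring.

\begin{theorem}\label{thm:tame}
Let $v$ be a tame vertex of a $(P_6,C_4)$-free graph $G$, and let $t\ge1$
be an integer with $\omega(G)\le4t+1$.  If $G\sm v$ has an
$(\omega(G)+t)$-coloring, then so does $G$.
\end{theorem}
\begin{proof}
Suppose that $G$ has no such coloring.  We will reach a contradiction by
finding a clique with at least $4t+2$ vertices.

Let $A,K,B,D$ be as in the definition of a tame vertex.  Let $X$ be the
set of first vertices of links, and $Y$ the set of second vertices.  By
(T2) and Lemma~\ref{lem:sq}, $X$ is complete to $A$ and anticomplete to
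$B$, while $Y$ is complete to $B$ and anticomplete to $A$.  So
$X\cap Y=\es$, and every edge from $X$ to $Y$ is a link.  There is a
symmetry between $(A,X)$ and $(B,Y)$ throughout the proof.  For $x\in X$
and $y\in Y$, put
\[
A_y=A\cup N_K(y)\cup N_X(y),\qquad B_x=B\cup N_K(x)\cup N_Y(x).
\]
\begin{equation}\label{k1}
\longbox{$A_y$ and $B_x$ are cliques.  If $(x,y)$ is a link, then
$N_K(x)=N_K(y)$.}
\end{equation}
Proof: The set $A_y\sm A$ is complete to $y$ and to the non-empty clique
$A$, so $A_y$ is a clique by Lemma~\ref{lem:sq}.  The same goes for $B_x$.
For a link $(x,y)$ we have $x\in A_y$ and $y\in B_x$, which gives
$N_K(x)=N_K(y)$.  This proves (\ref{k1}).
\begin{equation}\label{k2}
\longbox{If $(x,y)$ is a link, then $x$ is universal in $G[X]$ or $y$ is
universal in $G[Y]$.}
\end{equation}
Proof: Suppose that $x$ has a non-neighbor $x'\in X\sm\{x\}$ and $y$ has a
non-neighbor $y'\in Y\sm\{y\}$.  Then $x'y,xy'\notin E(G)$ by (\ref{k1}),
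and so $x'y'\notin E(G)$ by (T3).  For any $a\in A$ and $b\in B$, the path
$x'$-$a$-$x$-$y$-$b$-$y'$ is now an induced $P_6$.  This proves
(\ref{k2}).

\medskip

From here on, a \emph{coloring} means an $(\omega(G)+t)$-coloring of
$G\sm v$.  Given a coloring $c$ and a clique $Q$ of $G\sm v$, let $m(Q)$
be the set of colors missing from $Q$, so that $|m(Q)|\ge t$.  Put
\[
I=m(A\cup K),\qquad J=m(B\cup K).
\]
Both of these cliques can be extended by $v$, so $|I|,|J|\ge t+1\ge2$.
Every color appears on $N(v)$, since $c$ does not extend to $G$.  Hence
each color of $I$ appears exactly once on $N(v)$, namely on $B$, and each
color of $J$ appears exactly once on $N(v)$, namely on $A$.  In particular
$I$, $J$ and $c(K)$ are pairwise disjoint.  Switching a chain that avoids
$N(v)$ changes none of these three sets.  Claims (\ref{k3})--(\ref{k5})
hold for every coloring $c$.
\begin{equation}\label{k3}
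\longbox{For all $i\in I$ and $j\in J$ there is exactly one link $(x,y)$
with $c(x)=i$ and $c(y)=j$.  We call it the \emph{$(i,j)$-link}.}
\end{equation}
Proof: Let $a\in A$ have color $j$ and $b\in B$ have color $i$.  They lie
in the same $\{i,j\}$-chain, for otherwise a switch frees a color for $v$.
A shortest path from $a$ to $b$ in this chain has odd length at least $3$,
and forms an induced cycle with $v$.  As $G$ is $P_6$-free, the path is
$a$-$x$-$y$-$b$ for some $x,y$, and $(x,y)$ is the desired link.  Let
$(x',y')$ be any link with the same colors.  By (\ref{k2}), $x'=x$ or
$y'=y$, and by (\ref{k1}) each of these equalities implies the other.
This proves (\ref{k3}).
\begin{equation}\label{k4}
\longbox{Let $(x,y)$ be the $(i,j)$-link, and let
$\gamma\in c(K)\cap m(B_x)$.  Then there is a vertex $g\in X$ of color
$\gamma$ such that either\\
(a) $g$ is complete to $N_Y(x)$, or\\
(b) the $\{i,\gamma\}$-chain containing $x$ avoids $N(v)$, and after it is
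switched the $(i,j)$-link starts at $g$.\\
In both cases $g$ has a neighbor of color $j$ in $Y$.}
\end{equation}
Proof: Suppose first that this chain avoids $N(v)$.  Switch it, and let
$g$ be the first vertex of the new $(i,j)$-link.  Then $g\ne x$, since $x$
now has color $\gamma$.  By the uniqueness in (\ref{k3}), the original
color of $g$ was not $i$.  So it was $\gamma$, and (b) holds.

Now suppose that the chain meets $N(v)$.  The only vertices of $N(v)$ with
colors $i$ and $\gamma$ are some $b\in B$ and some $u\in K$ respectively.
Take a shortest path in the chain from $x$ to $\{b,u\}$.  Adding $v$ gives
an induced path, so the length is at most $3$.  If it were $1$ or $2$, the
second vertex of the path would be a vertex of color $\gamma$ in $N_K(x)$
or $N_Y(x)$ respectively, whereas $\gamma\in m(B_x)$.  So the path is
$x$-$g$-$h$-$u$, where $g,h\in D$, $c(g)=\gamma$, $c(h)=i$, and neither
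$g$ nor $h$ is adjacent to $b$.

Let $y'\in N_Y(x)$.  By (\ref{k1}), $uy'\notin E(G)$.  Hence
$hy'\notin E(G)$, for otherwise $\{h,u,b,y'\}$ induces a $C_4$.  Since
$v$-$b$-$y'$-$x$-$g$-$h$ is not an induced path, $gy'\in E(G)$.  It
remains to see that $g\in X$.  Let $a\in A$.  Since
$a$-$v$-$b$-$y$-$g$-$h$ is not an induced path, $a$ is adjacent to $g$ or
$h$; and since $\{a,x,g,h\}$ does not induce a $C_4$, it is adjacent to
$g$.  So $(g,y)$ is a link, and (a) holds.  This proves (\ref{k4}).
\begin{equation}\label{k5}
\longbox{The first vertex of the $(i,j)$-link does not depend on $j$, and
its second vertex does not depend on $i$.}
\end{equation}
Proof: By symmetry it suffices to prove the first statement.  Suppose that
the $(i,j)$-link $(x,y)$ and the $(i,j')$-link $(x',y')$ have $x\ne x'$.
Let $U$ be the set of universal vertices of $G[Y]$.  We count the colors
on the clique $B\cup U$.  Since $X$ has two vertices of color $i$, no
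vertex of that color is universal in $G[X]$.  By (\ref{k2}), all neighbors
in $Y$ of such vertices lie in $U$.  So by (\ref{k3}) every color of $J$
appears on $U$.  Every color of $I$ appears on $B$.

As $y\in U$, no other vertex of $Y$ has color $j$.  By (\ref{k3}), every
color of $I$ therefore appears on $N_X(y)$, which implies that
$m(A_y)\subseteq c(K)$.  Let $\gamma\in m(A_y)$.  No vertex of $X$ with
color $\gamma$ is adjacent to $y$, so by (\ref{k4}) the color $\gamma$
appears on $B_x$.  It does not appear on $B$, because it appears on $K$,
and it does not appear on $N_K(x)=N_K(y)\subseteq A_y$.  Thus every color
of $m(A_y)$ appears on $N_Y(x)$.  In the same way,
$m(A_{y'})\subseteq c(K)$, and every color of $m(A_{y'})$ appears on
$N_Y(x')$.  By (\ref{k1}), $N_Y(x)$ and $N_Y(x')$ are disjoint subsets of
the clique $U$.  So $I$, $J$, $m(A_y)$ and $m(A_{y'})$ are pairwise
disjoint sets of colors appearing on $B\cup U$.  Hence
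$|B\cup U|\ge4t+2$, a contradiction.  This proves (\ref{k5}).

\medskip

Now fix a coloring $c$.  By (\ref{k5}) there are sets
$X_0=\{x_i\mid i\in I\}$ and $Y_0=\{y_j\mid j\in J\}$ such that
$(x_i,y_j)$ is the $(i,j)$-link for all $i,j$.  Fix distinct $i,i'\in I$
and distinct $j,j'\in J$, and write $x=x_i$ and $y=y_j$.  Since
$X_0\subseteq A_y$ and $Y_0\subseteq B_x$, both $m(A_y)$ and $m(B_x)$ are
subsets of $c(K)$.  For each $\gamma\in m(B_x)$, let $x_\gamma\in X$ be a
vertex of color $\gamma$ given by (\ref{k4}).  For each
$\delta\in m(A_y)$, let $y_\delta\in Y$ be a vertex of color $\delta$
given by the symmetric form of (\ref{k4}).  The sets
\[
X_1=X_0\cup\{x_\gamma\mid\gamma\in m(B_x)\},\qquad
Y_1=Y_0\cup\{y_\delta\mid\delta\in m(A_y)\}
\]
are disjoint and have at least $2t+1$ vertices each.  We finish by showing
that their union is a clique.

First, each $x_\gamma$ is adjacent to each $y_\ell\in Y_0$.  This is clear
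in case~(a) of (\ref{k4}).  In case~(b), switch the $\{i,\gamma\}$-chain
containing $x$.  In the new coloring the $(i,j)$-link starts at
$x_\gamma$, and the $(i',\ell)$-link is still $(x_{i'},y_\ell)$.  So by
(\ref{k5}) the $(i,\ell)$-link is $(x_\gamma,y_\ell)$.  Thus $X_1$ is
complete to $Y_0$, and symmetrically $Y_1$ is complete to $X_0$.  In
particular $X_1\subseteq A_y$ and $Y_1\subseteq B_x$, so $X_1$ and $Y_1$
are cliques, and $m(B_x)\cap m(A_y)=\es$.

It remains to show that $x_\gamma y_\delta\in E(G)$ for
$\gamma\in m(B_x)$ and $\delta\in m(A_y)$.  We have $x_\gamma\in N_X(y)$
and $y_\delta\in N_Y(x)$, so this holds if either vertex comes from
case~(a).  Otherwise, starting from $c$, switch both the
$\{i,\gamma\}$-chain containing $x$ and the $\{j,\delta\}$-chain
containing $y$.  The four colors are distinct, so the two switches do not
interfere.  In the new coloring $(x_\gamma,y_{j'})$ is the $(i,j')$-link
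and $(x_{i'},y_\delta)$ is the $(i',j)$-link.  By (\ref{k5}), the
$(i,j)$-link is $(x_\gamma,y_\delta)$.

Hence $X_1\cup Y_1$ is a clique with at least $4t+2$ vertices, a
contradiction.
\end{proof}

\subsection{Coloring $(P_6,C_4)$-free graphs}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Let $f(q)=\lfloor\frac{5q+2}{4}\rfloor=q+\lfloor\frac{q+2}{4}\rfloor$.
Then $f(q)\le\lfloor\frac{5q+3}{4}\rfloor=\lceil\frac{5q}{4}\rceil$, and
\[
f(q-1)+1\le f(q),\qquad f(q-4)+5=f(q).
\]
Let $G$ be $(P_6,C_4)$-free with $q=\omega(G)$.  We show that
$\chi(G)\le f(q)$ by induction on $|V(G)|$.  This is trivial if $q\le1$.
So let $q\ge2$ and put $t=\lfloor\frac{q+2}{4}\rfloor$; then $t\ge1$ and
$q\le4t+1$.

If $G$ has a clique cutset, then it is the union of two smaller induced
subgraphs that meet in a clique, and their $f(q)$-colorings can be
combined after permuting colors.  If $G$ has a very good stable set, then
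deleting it lowers the clique number, and so
$\chi(G)\le f(q-1)+1\le f(q)$.  If $G$ has a tame vertex $v$, then
$\chi(G\sm v)\le f(q)=q+t$, and Theorem~\ref{thm:tame} gives
$\chi(G)\le f(q)$.

In the remaining case $G$ is connected and not complete, and by
Theorem~\ref{thm:struc} it is a blowup of the Petersen graph.
Lemma~\ref{lem:pet} gives $\chi(G)\le q+1=f(q)$ if $q\le3$, and
$\chi(G)\le f(q-4)+5=f(q)$ if $q\ge4$.  \hfill$\Box$

\end{document}
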